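# Smooth approximation and insertion of norms in weakly compactly generated spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a weakly compactly generated Banach space with a $C^k$-smooth norm, $1\le k\le\infty$. We prove that between any two equivalent norms $p,q$ with $p(x)<q(x)$ for all $x\ne0$ there is a $C^k$-smooth norm. Consequently, every equivalent norm has $C^k$-smooth approximations whose error decays as fast as we wish along any decreasing sequence of closed subspaces with trivial intersection. Hájek and Russo proved this for the tails of a Schauder basis. Our theorem needs neither a basis nor separability, and it answers their question about Markushevich bases. It also solves the uniform approximation problem for norms in weakly compactly generated spaces. In particular, every equivalent norm on a nonseparable Hilbert space is a limit of $C^\infty$-smooth norms.

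## 1. Introduction

All spaces are real, $k\in\mathbb N\cup\{\infty\}$, and derivatives are Fréchet derivatives. A *$C^k$ norm* on a Banach space $X$ is an equivalent norm that is $C^k$ on $X\setminus\{0\}$. We say that *$C^k$ norms are dense* if, for every equivalent norm $p$ and every $\varepsilon>0$, there is a $C^k$ norm $N$ with $p\le N\le(1+\varepsilon)p$.

A Banach space is *weakly compactly generated* (WCG) if it is the closed linear span of a weakly compact set. Separable spaces, reflexive spaces and the spaces $c_0(\Gamma)$ are WCG.

### Previous results

**Separable spaces.** Following work of Deville, Fonf and Hájek [4, 5], Hájek and Talponen [11] proved that $C^k$ norms are dense in every separable space that has a $C^k$ norm.

Hájek and Russo [10] refined this when the space also has a Schauder basis $(e_i)$, solving Problem 170 of [7]. Given an equivalent norm $\|\cdot\|$ and numbers $\varepsilon_n>0$, they construct a $C^k$ norm $N$ with
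$$
\bigl|N(x)-\|x\|\bigr|\le\varepsilon_n\|x\|\qquad\text{for }x\in\overline{\operatorname{span}}\{e_i:i>n\},\ n\ge0 .
$$
Their proof uses the uniform boundedness of the basis projections. They ask whether the result holds for Markushevich bases.

**Nonseparable spaces.** The $C^1$ norms are dense whenever $X^*$ has an equivalent dual locally uniformly rotund (LUR) norm [6, §II.4]. This covers WCG spaces with a $C^1$ norm.

For $k\ge2$ much less was known. Bible and Smith [2] proved that $C^\infty$ norms are dense on $c_0(\Gamma)$, and Smith and Troyanski [13] extended this to further isomorphically polyhedral spaces. Hájek and Procházka [9] constructed, on each WCG space with a $C^k$ norm, a particular LUR norm that is a limit of $C^k$ norms. Dantas, Hájek and Russo [3] proved density on the incomplete linear span of a fundamental biorthogonal system. They record that the density problem is open even for $\ell_2(\omega_1)$.

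### New results

**Theorem A.** *Let $X$ be a WCG Banach space with a $C^k$ norm, and let $\|\cdot\|$ be any equivalent norm on $X$. Let $X=Y_0\supseteq Y_1\supseteq\cdots$ be closed subspaces with $\bigcap_nY_n=\{0\}$, and let $\varepsilon_n>0$ for $n\ge0$. Then there is a $C^k$ norm $N$ such that*
$$
\|x\|\le N(x)\le(1+\varepsilon_n)\|x\|\qquad\text{for all }n\ge0\text{ and }x\in Y_n .
$$

This goes beyond the previous results in two directions.

* The subspaces need not be complemented or of finite codimension. For separable $X$ they may be the tails of an arbitrary Markushevich basis, because its coordinate functionals separate points. This answers the question of [10].
* The case $Y_1=\{0\}$ says that **$C^k$ norms are dense in every WCG space that has a $C^k$ norm**. This applies to all Hilbert spaces with $k=\infty$. It applies to every $L_p(\mu)$, $1<p<\infty$, with $k<p$, and with $k=\infty$ when $p$ is an even integer.

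Theorem A follows from an insertion theorem. For norms, write $p\prec q$ if $p(x)<q(x)$ for every $x\ne0$. No uniform gap is required.

**Theorem B.** *Let $X$ be a WCG Banach space with a $C^k$ norm.*

(a) *If $p\prec q$ are equivalent norms, there is a $C^k$ norm $N$ with $p\prec N\prec q$.*

(b) *If $U\subseteq X$ is bounded, open and convex, and $f,g:U\to\mathbb R$ are continuous convex functions with $f<g$ pointwise, there is a convex $C^k$ function $h$ on $U$ with $f<h<g$.*

For example, for every equivalent norm $p$ on $\ell_2(\Gamma)$ and every $\varepsilon>0$, there is a $C^\infty$ norm $N$ with $p\le N\le p+\varepsilon\|\cdot\|_\infty$. For LUR norms, the error can be any positive continuous function.

**Corollary C.** *Let $X$ be as in Theorem B, let $\Sigma$ be the unit sphere of an equivalent LUR norm, and let $\varepsilon:\Sigma\to(0,\infty)$ be continuous. Then there is a $C^k$ norm $N$ with $1<N(x)<1+\varepsilon(x)$ for all $x\in\Sigma$.*

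Section 5 shows that the trivial intersection in Theorem A, the boundedness of $U$ in Theorem B and the rotundity in Corollary C cannot be omitted. We do not settle the density problem outside the WCG class. We do show that the conclusions of Theorems A and B(a) hold in every Banach space in which $C^k$ norms are dense.

### Method

As in [4, 11], we cover the dual ball of the given norm by small copies of the dual ball of a smooth norm, centred at finitely supported functionals. In those papers the small balls are then cut by a sequence of finite-codimensional subspaces, which requires separability.

We cut instead with a smooth convex penalty on $X^*$. It may encode uncountably many constraints, but locally it involves only finitely many. Lemma 3 shows that such a penalty preserves $C^k$-smoothness on $X$. Its use of the implicit function theorem is related to the treatment of quotient norms in [11, Lemma 2.4].

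### Standard facts

For a continuous convex $u:X\to\mathbb R$, let $u^*(\xi)=\sup_x(\xi(x)-u(x))$. The function $u^*$ is convex and weak\* lower semicontinuous, and
$$
u(x)=\max_{\xi\in X^*}\bigl(\xi(x)-u^*(\xi)\bigr).
$$
The maximizers are exactly the subgradients of $u$ at $x$. We also use the following.

**(F1)** A convex function $u:X\to\mathbb R$ with $u\le L\|\cdot\|+c$ is $L$-Lipschitz, and $u^*=+\infty$ outside $LB_{X^*}$.

**(F2)** A continuous convex function that is Fréchet differentiable everywhere is $C^1$.

**(F3)** Let $h:X\to\mathbb R$ be even, convex, continuous, and $C^k$ on $X\setminus\{0\}$. Suppose that $h(0)<1$ and that $\{h\le1\}$ is bounded. Then the Minkowski functional of $\{h\le1\}$ is a $C^k$ norm with unit sphere $\{h=1\}$. This follows from the implicit function theorem, since $Dh(x)x\ge1-h(0)>0$ when $h(x)=1$.

**(F4)** (John and Zizler [12]; see also [8, Theorem 6.3].) A WCG space with a $C^1$ norm has a *shrinking Markushevich basis*. This is a biorthogonal system $(e_\gamma,e_\gamma^*)_{\gamma\in\Gamma}$ such that $\operatorname{span}\{e_\gamma\}$ is norm dense in $X$ and $\operatorname{span}\{e^*_\gamma\}$ is norm dense in $X^*$.

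## 2. Three lemmas

### Smooth suprema

The first lemma is a form of the standard gluing argument used, for example, in [10, 11]. Fix a convex $C^\infty$ function $\phi:\mathbb R\to[0,\infty)$ with $\phi=0$ on $(-\infty,-1]$, $\phi'>0$ on $(-1,\infty)$, and $\phi(0)=1$.

Let $(u_i)_{i\in I}$ be a nonempty family of continuous convex functions on an open convex subset $U$ of a Banach space. Let $\tau_i>0$, and assume that $\sup_i(u_i+\tau_i)$ is finite at each point. Call $x\in U$ *regular* if there are a neighbourhood $V$ of $x$, a finite set $J\subseteq I$ and a number $\rho<\sup_iu_i(x)$ such that
$$
u_i+\tau_i\le\rho\quad\text{on }V\quad\text{for all }i\notin J .
$$

**Lemma 1.** *The function*
$$
h(x)=\inf\Bigl\{s\in\mathbb R:\ \sum_{i\in I}\phi\Bigl(\frac{u_i(x)-s}{\tau_i}\Bigr)\le1\Bigr\}
$$
*is convex and satisfies $\sup_iu_i\le h\le\sup_i(u_i+\tau_i)$. Near each regular point, $h=M\circ(u_i)_{i\in J}$ for some finite $J\subseteq I$ and some $M\in C^\infty(\mathbb R^J)$.*

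*Proof.* The sum is a convex function of $(x,s)$ with values in $[0,\infty]$. It exceeds $1$ if $s<\sup_iu_i(x)$, and it vanishes if $s\ge\sup_i(u_i(x)+\tau_i)$. This gives the bounds and the convexity of $h$.

Let $x$ be regular, with $V,J,\rho$ as above. Some $j\in J$ has $u_j(x)>\rho$. Shrink $V$ so that $u_j>\rho$ on $V$.

For $t\in\mathbb R^J$, the function $s\mapsto\sum_{i\in J}\phi((t_i-s)/\tau_i)$ decreases from $+\infty$ to $0$, and its derivative is negative wherever its value is positive. It therefore equals $1$ at a unique point $M(t)\ge\max_it_i$. By the implicit function theorem, $M$ is $C^\infty$.

For $y\in V$, the number $s=M((u_i(y))_{i\in J})$ exceeds $\rho$, so all terms with $i\notin J$ vanish at $(y,s)$. The full sum thus equals $1$ at $s$ and exceeds $1$ at smaller values. Hence $h(y)=s$. ∎

The following criterion is immediate from the definition.

**(R)** If $(u_n)$ is a sequence with a common Lipschitz constant, $\tau_n\to0$, and $\limsup_nu_n(x)<\sup_nu_n(x)$, then $x$ is regular.

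### Suprema of sparse affine functions

For a set $\Gamma$ and $n\in\mathbb N$, put
$$
\mathcal A_n=\{a\in\mathbb R^\Gamma:\ |\operatorname{supp}a|\le n,\ \|a\|_\infty\le n\}.
$$
The next proof favours functionals with smaller support, a familiar device in polyhedral renorming (compare [2, 13]).

**Lemma 2.** *Let $C>0$, let $D\subseteq\mathcal A_n\times[-C,C]$ be nonempty, and put*
$$
b(z)=\sup_{(a,c)\in D}\bigl(\langle a,z\rangle+c\bigr),\qquad z\in c_0(\Gamma).
$$
*For every $\delta>0$ there is a convex function $\psi:c_0(\Gamma)\to\mathbb R$ which is locally a $C^\infty$ function of finitely many coordinates and satisfies*
$$
|\psi(z)-b(z)|\le\delta(1+\|z\|_\infty)\qquad(z\in c_0(\Gamma)).
$$

*Proof.* Put $\tau=\delta/(3n+1)$. For each $(a,c)\in D$, round $c$ and every $a_\gamma$ towards zero to a multiple of $\tau$. This changes the supremum by at most $n\tau\|z\|_\infty+\tau$.

For some finite set $G\subset\mathbb R$ containing $0$, the rounded pairs lie in
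$$
\Omega=\{(a,c)\in G^\Gamma\times G:\ |\operatorname{supp}a|\le n\},
$$
which is compact in the product topology. For $z\in c_0(\Gamma)$, the map $(a,c)\mapsto\langle a,z\rangle+c$ is continuous on $\Omega$, since it is a uniform limit of such maps with $z$ finitely supported. So the supremum does not change when we replace the set of rounded pairs by its closure $D'$.

For $d=(a,c)\in D'$, put
$$
\ell_d(z)=\langle a,z\rangle+c-3\tau|\operatorname{supp}a|,\qquad m(z)=\sup_{d\in D'}\ell_d(z).
$$
We claim that, for each $z$, the set $J=\{d\in D':\ell_d(z)>m(z)-2\tau\}$ is finite.

Otherwise $J$ has an accumulation point $d=(a,c)\in D'$. Choose $d'=(a',c')\in J\setminus\{d\}$ so close to $d$ that
$$
c'=c,\qquad a'=a\ \text{ on }\operatorname{supp}a,\qquad \langle a',z\rangle<\langle a,z\rangle+\tau .
$$
Since $d'\ne d$, the support of $a'$ strictly contains that of $a$. Hence $\ell_d(z)>\ell_{d'}(z)+2\tau>m(z)$, a contradiction.

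The functions $\ell_d$ have a common Lipschitz constant. Thus, on a neighbourhood of $z$, we have $\ell_d+\tau\le m(z)-\tau/2$ for all $d\notin J$. Every point is therefore regular for the family $(\ell_d)_{d\in D'}$ with $\tau_d=\tau$.

Lemma 1 gives a convex $\psi$ with $m\le\psi\le m+\tau$. Locally it is a $C^\infty$ function of finitely many $\ell_d$, hence of finitely many coordinates. Finally,
$$
|\psi(z)-b(z)|\le n\tau\|z\|_\infty+(3n+1)\tau\le\delta(1+\|z\|_\infty).\qquad∎
$$

### Penalizing the conjugate preserves smoothness

Call $\Psi:X^*\to\mathbb R$ *locally cylindrical* if each point of $X^*$ has a norm neighbourhood on which
$$
\Psi(\xi)=\theta(\xi(y_1),\dots,\xi(y_m))
$$
for some linearly independent $y_1,\dots,y_m\in X$ and some $\theta\in C^\infty(\mathbb R^m)$. Such a function is $C^\infty$, and its derivative $D\Psi(\xi)$ belongs to $X\subseteq X^{**}$.

**Lemma 3.** *Let $u:X\to\mathbb R$ be convex, $L$-Lipschitz and $C^k$. Let $\Psi:X^*\to\mathbb R$ be convex and locally cylindrical. Then*
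$$
v(x)=\sup_{\xi\in LB_{X^*}}\bigl(\xi(x)-u^*(\xi)-\Psi(\xi)\bigr)
$$
*is finite, convex, $L$-Lipschitz and $C^k$.*

*Proof.* The function $\Psi$ is the supremum of its tangent affine functions, and these are weak\* continuous. So the expression being maximized is weak\* upper semicontinuous in $\xi$. It never equals $+\infty$, and it is finite at $\xi=Du(0)$. By weak\* compactness, the supremum is finite and attained. As a supremum of $L$-Lipschitz affine functions, $v$ is convex and $L$-Lipschitz.

*Step 1: every maximizer $\xi$ for $x$ satisfies*
$$
\xi=Du\bigl(x-D\Psi(\xi)\bigr).\tag{1}
$$
Put $y=D\Psi(\xi)$, and let $u^*(\eta)<\infty$. Compare $\xi$ with $\xi+t(\eta-\xi)$, use the convexity of $u^*$, divide by $t$ and let $t\downarrow0$. This gives
$$
\eta(x-y)-u^*(\eta)\le\xi(x-y)-u^*(\xi).
$$
Hence $\xi$ is a subgradient of $u$ at $x-y$, which is (1).

*Step 2: if $\xi$ satisfies (1), then $v$ is differentiable at $x$ and $Dv(x)=\xi$.*

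Again put $y=D\Psi(\xi)$. From $\Psi(\eta)\ge\Psi(\xi)+(\eta-\xi)(y)$ we obtain, for every $z\in X$,
$$
\xi(x+z)-u^*(\xi)-\Psi(\xi)\ \le\ v(x+z)\ \le\ u(x+z-y)+\xi(y)-\Psi(\xi).
$$
By (1), the two outer expressions agree at $z=0$, and both have derivative $\xi$ there. This proves Step 2. Steps 1 and 2, together with (F2), show that $v$ is $C^1$.

*Step 3: higher derivatives.* Let $k\ge2$. Fix $x_0$ and a maximizer $\xi_0$ for it. Near $\xi_0$, write $\Psi=\theta\circ T^*$, where $T:\mathbb R^m\to X$ is linear and injective. On that neighbourhood, $D\Psi(\xi)=T\nabla\theta(T^*\xi)$. Since $T^*$ has a linear right inverse, $\theta$ is convex near $T^*\xi_0$.

Consider the $C^{k-1}$ map
$$
H:X\times\mathbb R^m\to\mathbb R^m,\qquad H(x,a)=a-\nabla\theta\bigl(T^*Du(x-Ta)\bigr).
$$
With $a_0=\nabla\theta(T^*\xi_0)$, equation (1) gives $Du(x_0-Ta_0)=\xi_0$ and $H(x_0,a_0)=0$. Moreover,
$$
\partial_aH(x_0,a_0)=I+PQ,\qquad P=\nabla^2\theta(T^*\xi_0),\quad Q=T^*D^2u(x_0-Ta_0)T .
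$$
Both $P$ and $Q$ are symmetric positive semidefinite matrices. If $w+PQw=0$, then
$$
\langle w,Qw\rangle+\langle PQw,Qw\rangle=0 .
$$
Both terms are nonnegative, so $Qw=0$, and then $w=0$. Thus $I+PQ$ is invertible.

The implicit function theorem gives a $C^{k-1}$ map $a(\cdot)$ near $x_0$ with $a(x_0)=a_0$ and $H(x,a(x))=0$. The map $\xi(x)=Du(x-Ta(x))$ is $C^{k-1}$, and $\xi(x_0)=\xi_0$. For $x$ near $x_0$ we have $D\Psi(\xi(x))=Ta(x)$, so $\xi(x)$ satisfies (1). By Step 2, $Dv(x)=\xi(x)$ near $x_0$. Hence $v$ is $C^k$. ∎

## 3. Density of smooth norms in WCG spaces

**Proposition 4.** *Let $(X,\|\cdot\|)$ be a WCG space that has a $C^k$ norm. For every continuous sublinear $p:X\to\mathbb R$ and every $\varepsilon>0$, there is a convex $C^k$ function $h:X\to\mathbb R$ with*
$$
p\le h\le p+\varepsilon(1+\|\cdot\|).
$$

*Proof.* The statement is invariant under equivalent renorming, so assume that $\|\cdot\|$ is $C^k$. It suffices to prove it with $5\varepsilon$ in place of $\varepsilon$, for $\varepsilon\le1/4$.

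Choose a convex nondecreasing $C^\infty$ function $\chi$ on $[0,\infty)$ which is constant near $0$ and satisfies $t\le\chi(t)\le t+1$. Then $\nu=\chi(\|\cdot\|)$ is convex and $C^k$ on all of $X$, and
$$
\|x\|\le\nu(x)\le\|x\|+1 .\tag{2}
$$

Let $K=\{\xi\in X^*:\xi\le p\}$. This set is bounded, and $p(x)=\max_{\xi\in K}\xi(x)$ by the Hahn–Banach theorem. Put $L=1+\sup_{\xi\in K}\|\xi\|$.

By (F4), choose a shrinking Markushevich basis with $\|e_\gamma\|=1$, and put $\Gamma_n=\{\gamma:\|e^*_\gamma\|\le n\}$. The formulas
$$
R_nx=\bigl(1_{\Gamma_n}(\gamma)\,e_\gamma^*(x)\bigr)_\gamma,\qquad S\xi=\bigl(\xi(e_\gamma)\bigr)_\gamma
$$
define operators $R_n:X\to c_0(\Gamma)$ and $S:X^*\to c_0(\Gamma)$, with $\|R_n\|\le n$ and $\|S\|\le1$. Their values lie in $c_0(\Gamma)$ because each maps a norm dense subspace to finitely supported vectors.

*Step 1: a first sequence of smooth functions.* Let $F_n$ be the set of functionals $\zeta=\sum_\gamma a_\gamma e_\gamma^*$ such that
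$$
a\in\mathcal A_n,\qquad\operatorname{supp}a\subseteq\Gamma_n,\qquad\operatorname{dist}(\zeta,K)<\varepsilon .
$$
These sets increase with $n$. Since the basis is shrinking, every $\xi\in K$ satisfies $\operatorname{dist}(\xi,F_n)<\varepsilon$ for all large $n$. Fix $n_0\ge1/\varepsilon$ with $F_{n_0}\ne\emptyset$. From now on, $n\ge n_0$.

Put $s_n(x)=\sup_{\zeta\in F_n}\zeta(x)$, so that $s_n\le p+\varepsilon\|\cdot\|$. Apply Lemma 2 with $\delta=\varepsilon/n$ and compose with $R_n$. We obtain a convex $C^\infty$ function $\sigma_n$ on $X$ with $|\sigma_n-s_n|\le\varepsilon(1+\|\cdot\|)$. Define
$$
u_n(x)=\frac1n\bigl(\sigma_n(nx)+2\varepsilon\,\nu(nx)+\varepsilon\bigr).
$$
This function is convex and $C^k$. By (2) and positive homogeneity,
$$
s_n+\varepsilon\|\cdot\|\ \le\ u_n\ \le\ p+4\varepsilon\|\cdot\|+\frac1n .\tag{3}
$$
By (F1), $u_n$ is $L$-Lipschitz. Also,
$$
u_n^*\ge-u_n(0)\ge-\frac1n .\tag{4}
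$$
If $\operatorname{dist}(\xi,F_n)<\varepsilon$, then $\xi\le u_n$ by (3). Therefore
$$
\text{for each }\xi\in K,\qquad u_n^*(\xi)\le0\quad\text{for all large }n.\tag{5}
$$

*Step 2: the penalties.* The sets
$$
E_n=\Bigl\{\sum_\gamma a_\gamma e_\gamma:a\in\mathcal A_n\Bigr\}
$$
are bounded, contain $0$, increase with $n$, and have dense union in $X$. Put
$$
b_n(\xi)=\sup_{y\in E_n}\bigl(\xi(y)-p(y)\bigr).
$$
Then $b_n\ge0$ on $X^*$, and $b_n=0$ on $K$.

Apply Lemma 2 with $\delta=1/(n(1+L))$ and compose with $S$. We obtain a convex, locally cylindrical function $\Psi_n$ on $X^*$ such that
$$
|\Psi_n-b_n|\le\frac1n\quad\text{on }LB_{X^*}.\tag{6}
$$
By Lemma 3, the functions
$$
v_n(x)=\sup_{\xi\in LB_{X^*}}\bigl(\xi(x)-u_n^*(\xi)-\Psi_n(\xi)\bigr)
$$
are convex, $L$-Lipschitz and $C^k$.

*Step 3: three estimates.* First, $\Psi_n\ge-1/n$ on $LB_{X^*}$. Hence, by (3),
$$
v_n\le u_n+\frac1n\le p+4\varepsilon\|\cdot\|+\frac2n .\tag{7}
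$$

Second, let $y\in E_n$. Then $\xi(y)-b_n(\xi)\le p(y)$ for every $\xi$, so (4) and (6) give $v_n(y)\le p(y)+2/n$. The sets $E_n$ increase to a dense set, and $p$ and all the $v_n$ are $L$-Lipschitz. Consequently,
$$
\limsup_nv_n(x)\le p(x)\qquad\text{for every }x\in X.\tag{8}
$$

Third, given $x$, choose $\xi\in K$ with $\xi(x)=p(x)$. Using (5), (6) and $b_n(\xi)=0$, we get
$$
v_n(x)\ge p(x)-\frac1n\qquad\text{for all large }n\text{ (depending on }x).\tag{9}
$$

*Step 4: gluing.* Put $w_n=v_n+2/n$ and $\tau_n=1/n$ for $n\ge n_0$. By (8) and (9),
$$
\limsup_nw_n(x)\le p(x)<\sup_nw_n(x)\qquad\text{for every }x\in X .
$$
By (R), every point is regular. Lemma 1 gives a convex $C^k$ function $h$, and (7) yields
$$
p\le h\le\sup_{n\ge n_0}(w_n+\tau_n)\le p+4\varepsilon\|\cdot\|+\frac5{n_0}\le p+5\varepsilon(1+\|\cdot\|).\qquad∎
$$

**Corollary 5.** *In a WCG space with a $C^k$ norm, the $C^k$ norms are dense.*

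*Proof.* Let $p$ be an equivalent norm and let $0<\varepsilon<1$. Proposition 4 gives a convex $C^k$ function $h$ with $p\le h\le(1+\varepsilon)p+\varepsilon$. Replacing $h(x)$ by $(h(x)+h(-x))/2$, we may assume that $h$ is even. We have $h(0)<1$ and
$$
\Bigl\{p\le\frac{1-\varepsilon}{1+\varepsilon}\Bigr\}\subseteq\{h\le1\}\subseteq\{p\le1\}.
$$
By (F3), the Minkowski functional $N$ of $\{h\le1\}$ is a $C^k$ norm, and $p\le N\le\frac{1+\varepsilon}{1-\varepsilon}\,p$. ∎

## 4. Insertion and approximation on subspaces

Throughout this section, $\lambda_n=2^{-n}$ for $n\ge1$. We move a fraction $\lambda_n$ of the way from the lower function to the upper one, and then smooth with an error of order $\lambda_n^2$.

**Proposition 6.** *Let $X$ be any Banach space in which $C^k$ norms are dense. If $p\prec q$ are equivalent norms, there is a $C^k$ norm $N$ with $p\prec N\prec q$.*

*Proof.* Put $r_n=(1-\lambda_n)p+\lambda_nq$, so that $r_n\le r_1\prec q$. By density, choose $C^k$ norms $N_n$ with
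$$
(1-2\lambda_n^2)\,r_n\le N_n\le(1-\lambda_n^2)\,r_n .
$$
They have a common Lipschitz constant and converge pointwise to $p$. For each $x\ne0$,
$$
N_n(x)-p(x)\ge\lambda_n\bigl(q(x)-p(x)\bigr)-2\lambda_n^2q(x)>0\qquad\text{for all large }n .
$$

Apply Lemma 1 to $(N_n)$ with $\tau_n=\lambda_n^2$. By (R), every $x\ne0$ is regular. The resulting function $h$ is even and convex. On $X\setminus\{0\}$ it is $C^k$ and satisfies $h>p$. Furthermore,
$$
h\le\sup_n\bigl((1-\lambda_n^2)r_1+\lambda_n^2\bigr).
$$
Thus $h$ is continuous by (F1), $h(0)\le1/4$, and $h\le1$ on $\{r_1\le1\}$.

By (F3), the Minkowski functional $N$ of $\{h\le1\}$ is a $C^k$ norm, and $N\le r_1\prec q$. If $N(x)=1$, then $p(x)<h(x)=1$. Hence $p\prec N$. ∎

**Proof of Theorem B(a).** Combine Corollary 5 and Proposition 6. ∎

**Proof of Theorem A.** For $j\ge1$, put $a_j=2^{-j}\min\{\varepsilon_0,\dots,\varepsilon_{j-1}\}$. Define the equivalent norm
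$$
q(x)=\|x\|+\sum_{j\ge1}a_j\operatorname{dist}(x,Y_j).
$$
The subspaces $Y_j$ are closed and have trivial intersection, so $\|\cdot\|\prec q$. If $x\in Y_n$, the terms with $j\le n$ vanish, and
$$
q(x)\le\Bigl(1+\sum_{j>n}a_j\Bigr)\|x\|\le(1+\varepsilon_n)\|x\| .
$$
By Theorem B(a), there is a $C^k$ norm between $\|\cdot\|$ and $q$. It has the required properties. ∎

The WCG assumption entered this proof only through Corollary 5. Thus, in an arbitrary Banach space, the conclusion of Theorem A is equivalent to the density of $C^k$ norms.

**Proof of Theorem B(b).** The space $X\times\mathbb R$ is WCG. It has a $C^k$ norm, by (F3) applied to $\frac12\nu(x)+t^2$, with $\nu$ as in (2). So Proposition 4 applies to it.

Assume $U\ne\emptyset$, and put $r_n=(1-\lambda_n)f+\lambda_ng$. These functions decrease pointwise to $f$, and $r_1<g$. Let
$$
K_n=\{(\xi,c)\in X^*\times\mathbb R:\ \|\xi\|\le n,\ |c|\le n,\ \xi+c\le r_n\text{ on }U\}.
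$$
Given $x\in U$, choose continuous affine minorants of $f$ and $g$ that are exact at $x$. Their convex combination with weights $1-\lambda_n$ and $\lambda_n$ is a minorant of $r_n$ that is exact at $x$. It belongs to $K_n$ for all large $n$.

In particular, there is $n_0$ such that $K_n\ne\emptyset$ for all $n\ge n_0$. For these $n$, the function
$$
p_n(x,t)=\sup_{(\xi,c)\in K_n}\bigl(\xi(x)+ct\bigr)
$$
is continuous and sublinear. For each $x\in U$ we have $p_n(x,1)\le r_n(x)$, with equality for all large $n$.

Since $U$ is bounded, Proposition 4 provides, after subtraction of a constant, convex $C^k$ functions $u_n$ on $U$ with
$$
p_n(x,1)-2\lambda_n^2\le u_n(x)\le p_n(x,1)-\lambda_n^2 .
$$
Put $\tau_n=\lambda_n^2$. Then $u_n+\tau_n\le r_n$. For each $x\in U$ and all large $n$,
$$
u_n(x)\ge f(x)+\lambda_n\bigl(g(x)-f(x)\bigr)-2\lambda_n^2>f(x).
$$

Fix $x\in U$. Choose $\rho$ with $f(x)<\rho<\sup_nu_n(x)$, and then $m\ge n_0$ with $r_m(x)<\rho$. On the neighbourhood $\{r_m<\rho\}$ of $x$, we have $u_n+\tau_n<\rho$ for all $n\ge m$. So every point of $U$ is regular. Lemma 1 gives a convex $C^k$ function $h$ with
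$$
f<\sup_nu_n\le h\le r_1<g .\qquad∎
$$

**Proof of Corollary C.** Let $\|\cdot\|$ be the LUR norm. Replacing $\varepsilon(x)$ by $\min\{1,\varepsilon(x),\varepsilon(-x)\}$, we may assume that $\varepsilon$ is even and at most $1$.

For $x\in\Sigma$, choose $\xi_x\in X^*$ with $\|\xi_x\|=\xi_x(x)=1$. By local uniform rotundity, $y_j\in\Sigma$ and $\xi_x(y_j)\to1$ imply $y_j\to x$. Hence there is $0<\delta_x<\varepsilon(x)/2$ such that
$$
y\in\Sigma,\quad(1+\delta_x)|\xi_x(y)|>1\quad\Longrightarrow\quad\varepsilon(y)>\varepsilon(x)/2 .
$$
The equivalent norm $q=\sup_{x\in\Sigma}(1+\delta_x)|\xi_x|$ therefore satisfies $1<q(y)\le1+\varepsilon(y)$ for every $y\in\Sigma$. Apply Theorem B(a) to $\|\cdot\|\prec q$. ∎

## 5. Three hypotheses that cannot be omitted

**The intersection in Theorem A must be trivial.** Suppose that $\dim Y_n\ge2$ for all $n$, that $0\ne x_0\in\bigcap_nY_n$, and that $\varepsilon_n\to0$. Choose $\xi\in X^*$ with $\xi(x_0)=1$, and consider the equivalent norm
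$$
p(x)=|\xi(x)|+\|x-\xi(x)x_0\| .
$$
Choose unit vectors $y_n\in Y_n\cap\ker\xi$. If a norm $N$ satisfies $|N-p|\le\varepsilon_np$ on each $Y_n$, then $N(x_0)=1$ and $N(x_0\pm ty_n)\to1+t$ for every $t>0$. Thus $N$ is not Fréchet differentiable at $x_0$.

**Corollary C fails for some norm on every infinite-dimensional space.** Renorm $X$ as $Z\oplus_\infty W$, where $W$ is $\mathbb R^2$ with the maximum norm, and let $\Sigma$ be the unit sphere. Choose unit vectors $z_n\in Z$ with no convergent subsequence. Put
$$
C_n=\{(sz_n,w):s\in\{-1,\tfrac12,1\},\ \|w\|=1\}\subseteq\Sigma,\qquad
\varepsilon(x)=\inf_n\Bigl(\frac1n+\operatorname{dist}(x,C_n)\Bigr).
$$
The function $\varepsilon$ is Lipschitz. It is positive because $(z_n)$ has no convergent subsequence.

Suppose that a norm $N$ satisfies $|N-1|\le\varepsilon$ on $\Sigma$. For $w\in W$ with $\|w\|=1$,
$$
2N(z_n/2,w)-N(z_n,w)\ \le\ N(0,w)\ \le\ \tfrac12\bigl(N(z_n,w)+N(-z_n,w)\bigr).
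$$
Both outer expressions tend to $1$. So $N$ equals the maximum norm on $W$, and it is not even Gâteaux smooth.

**The set $U$ in Theorem B(b) must be bounded.** The next proposition shows this, with $g=f+1$. It also gives a negative answer to a question of Azagra [1]: can every convex function on $\ell_2$ that is bounded on bounded sets be approximated, uniformly on the whole space, by convex $C^2$ functions? The negative cone was used by Wells [15] in an obstruction of a different kind, concerning uniformly continuous second derivatives.

**Proposition 7.** *Let $f(x)=\|x^+\|_2$ be the distance from $x\in\ell_2$ to the convex cone $\{x\le0\}$. There is no convex $C^2$ function $h$ on $\ell_2$ for which $h-f$ is bounded.*

*Proof.* Suppose that $|h-f|\le\beta$, and let $(e_n)$ be the unit vector basis. For every $x$, the function $t\mapsto h(x-te_n)$ is convex and bounded above on $[0,\infty)$, hence nonincreasing. Thus
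$$
h(x-te_n)\le h(x)\qquad(t\ge0).\tag{10}
$$

We use Stegall's variational principle [14] in the following form. A lower semicontinuous function that is bounded below on a nonempty closed bounded convex subset of $\ell_2$ attains its minimum there after the addition of a suitable linear functional of arbitrarily small norm.

Put $R=8\beta+8$ and $C=\{x\ge0:\|x\|\le R\}$. Choose $y$ with $\|y\|\le1/4$ such that
$$
F(x)=h(x)-\frac{\|x\|^2}{2R}+\langle y,x\rangle
$$
attains its minimum over $C$ at some $x_0$. If $x\in C$ and $\|x\|=R$, then $F(x)\ge R/4-\beta>\beta\ge F(0)$. Hence $\|x_0\|<R$.

Fix $0<t<R-\|x_0\|$. Then $F(x_0+te_n)\ge F(x_0)$ for all $n$. Using (10) and the weak convergence $e_n\to0$, we obtain
$$
\liminf_n\bigl(h(x_0+te_n)-h(x_0-te_n)\bigr)\ge\frac{t^2}{2R}.
$$
On the other hand, Taylor's formula gives
$$
h(x_0+te_n)-h(x_0-te_n)=2t\,Dh(x_0)e_n+o(t^2)
$$
as $t\to0$, uniformly in $n$. Since $Dh(x_0)e_n\to0$, this is a contradiction for small $t$. ∎
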